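\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bfseries Reducedness of the fixed point schemes\\ of nilpotent orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for the symmetric pair $(\gl_{p+q},\gl_p\oplus\gl_q)$, the scheme-theoretic intersection of any nilpotent orbit closure with the isotropy module is reduced, and we give generators of its ideal. Hence the fixed point schemes of the corresponding anti-Poisson involutions on all nilpotent transverse slices are reduced. More generally, in any characteristic, we find all homogeneous components of inner gradings of $\gl_n$ that have this property, and we solve the parallel problem for the affine Grassmannian. For periodic gradings, the property characterizes type $\sf A$ among the simple complex Lie algebras.
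\end{abstract}

\section*{1. Introduction}

The closure $\ov\cO$ of a nilpotent orbit in a reductive Lie algebra $\g$ is rarely transversal to a naturally defined linear subspace, and the intersection may carry nilpotent functions. The classical example is a Cartan subalgebra of $\gl_n$. Here the intersection is a single point, whose algebra of functions is the cohomology ring of a Springer fiber, \cite{DP}, \cite{T}.

Another such subspace is the $(-1)$-eigenspace $\p$ of an involution $\sigma$ of $\g$. The scheme $\ov\cO\cap\p$ is the fixed point scheme of the anti-Poisson involution $-\sigma$ of $\ov\cO$. The associated graded modules of Harish-Chandra modules over quantizations of $\ov\cO$ live on it, cf.\;\cite{LY}. As a set, it is a finite union of orbits and is well understood. Its scheme structure is not. Since $\ov\cO$ is singular, there is no general reason for it to be reduced.

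Consider the pair $(\gl_{p+q},\gl_p\oplus\gl_q)$. The case of the full nilpotent cone goes back to Kostant and Rallis, \cite{KR}, and some slices in it were computed by Sekiguchi, \cite{S}. Hu determined the fixed point schemes on Kleinian singularities, \cite{H1}, and recently completed their determination on the four-dimensional nilpotent slices, \cite{H2}. The schemes in her list need not be irreducible, equidimensional or Cohen--Macaulay. Nevertheless, inspection of the equations shows that each of them is reduced, \cite[Remark 6.4]{H2}. As far as we know, it has remained open whether this is so for all orbits and all slices.

The same question arises for Schubert varieties in the affine Grassmannian, where the involution is replaced by a root of unity rotating the loops. These fixed loci occur in modular representation theory, \cite{RW}, in the study of crystalline representations, \cite{BGK}, and in equivariant $K$-theory, \cite{Lo}. Their underlying reduced schemes are unions of Schubert varieties in smaller affine flag varieties, see \cite[Theorem 4.34]{Lo}. For a maximal torus, the fixed point scheme is far from reduced, \cite{Z}.

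We recall the equations of $\ov\cO$ itself. For a sequence of integers $\mu=(\mu_1\geqslant\ldots\geqslant\mu_n\geqslant 0)$, put
$$
\mu[k]:=\mu_{n-k+1}+\ldots+\mu_n,\qquad |\mu|:=\mu[n].
$$
If $|\lambda|=n$, let $\cO_\lambda\subset\gl_n$ be the nilpotent orbit of Jordan type $\lambda$. Let $u$ be a variable. By the theory of elementary divisors, a matrix $X$ lies in $\ov\cO_\lambda$ if and only if
\begin{equation}\label{eqs}
\text{every $k\times k$ minor of $u-X$ is divisible by $u^{\lambda[k]}$},\qquad k=1,\ldots,n.
\end{equation}

\begin{theorem}{\rm(\cite{W}, conjectured in \cite{T})}\label{weyman}
In characteristic zero, the polynomial equations \eqref{eqs} generate the ideal of $\ov\cO_\lambda$.
\end{theorem}

For related results on slices in the affine Grassmannian and in positive characteristic, see \cite{KMWY}, \cite{MWY}.

We show that the equations \eqref{eqs} still generate a radical ideal after restriction to $\p$. This answers the above question affirmatively for all $p$, $q$ and $\lambda$. In fact we treat gradings by an arbitrary abelian group, a setting which includes both $\p$ and the Cartan subalgebra, and we find exactly when all the intersections are reduced. The proofs do not use Theorem \ref{weyman}.

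\section*{2. Main reductions}

Unless stated otherwise, the ground field $\Bbbk$ is algebraically closed of arbitrary characteristic. Orbit closures carry the reduced structure. Intersections and fixed loci are always scheme-theoretic. The letter $R$ denotes a commutative $\Bbbk$-algebra.

Let $\Gamma$ be an abelian group and let $V=\bigoplus_{\delta\in\Gamma}V_\delta$ be a graded vector space of dimension $n$. Then $\g=\gl(V)$ is graded by the subspaces
$$
\g_\gamma:=\textstyle\bigoplus_{\delta}{\rm Hom}(V_\delta,V_{\delta+\gamma}),\qquad \gamma\in\Gamma.
$$

\begin{definition}
A coset of $\Z\gamma$ in $\Gamma$ is called a {\it $\gamma$-cycle} if $V_\delta\neq0$ for all its elements $\delta$.
\end{definition}

\begin{theorem}\label{main}
Let $\gamma\in\Gamma$. The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] The scheme $\ov\cO\cap\g_\gamma$ is reduced for every nilpotent orbit $\cO$.
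\item[\rm(ii)] For every partition $\lambda$ of $n$, the equations \eqref{eqs} generate a radical ideal of $\Bbbk[\g_\gamma]$.
\item[\rm(iii)] There is at most one $\gamma$-cycle.
\end{itemize}
\end{theorem}

Condition (iii) holds whenever $\gamma$ generates $\Gamma$. This gives the following.

\begin{corollary}
Let $\Gamma=\Z/m\Z$ or $\Z$. Then $\ov\cO_\lambda\cap\g_1$ is reduced for every $\lambda$, and its ideal in $\Bbbk[\g_1]$ is generated by \eqref{eqs}. In particular, this holds for $\ov\cO_\lambda\cap\p$ in the case of the symmetric pair $(\gl_{p+q},\gl_p\oplus\gl_q)$.
\end{corollary}

\noindent{\it Remark.} We do not assume that $\cO_\lambda$ itself meets $\g_1$. For outer involutions the statement is false. Indeed, let $(\g,\mathfrak k)=(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$, $n\geqslant2$, over $\C$. The minimal nilpotent orbit spans $\g$ and misses $\p$. So its closure meets $\p$ in a single point with tangent space $\p$.

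\medskip

Now let $\Gr$ be the affine Grassmannian of lattices in $\Bbbk((u))^n$. Let $e_1,\ldots,e_n$ be the standard basis. Denote by $\Gr_{\leqslant\mu}$ the closure of the $\GL_n(\Bbbk[[u]])$-orbit of the lattice spanned by the $u^{\mu_i}e_i$. Up to multiplication by a power of $u$, these are all the spherical Schubert varieties. They are stable under $T\times\mathbb G_m$, where $T$ is the diagonal torus and $\mathbb G_m$ rescales $u$.

Let $D$ be a closed subgroup scheme of $T\times\mathbb G_m$. It acts on $u^de_i$ by a character $\delta_i+d\gamma$.

\begin{theorem}\label{grass}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] The scheme $(\Gr_{\leqslant\mu})^D$ is reduced for every $\mu$.
\item[\rm(ii)] Either $\gamma$ has infinite order, or $\delta_1,\ldots,\delta_n$ are congruent modulo $\Z\gamma$.
\end{itemize}
In particular, {\rm(i)} holds for the group scheme of $m$-th roots of unity in $\mathbb G_m$, for every $m\geqslant1$.
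\end{theorem}

The Corollary does not extend to any other simple type.

\begin{theorem}\label{types}
Let $\g$ be a simple complex Lie algebra. The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\ov\cO\cap\g_1$ is reduced for every nilpotent orbit $\cO$ and every grading defined by an inner automorphism of finite order.
\item[\rm(ii)] $\ov\cO\cap\g_1$ is reduced for every nilpotent orbit $\cO$ and every $\Z$-grading.
\item[\rm(iii)] $\g$ is of type $\sf A$.
\end{itemize}
\end{theorem}

We reduce Theorems \ref{main} and \ref{grass} to a statement about matrices of power series. Fix a sequence $\mu$ as above, an integer $m\geqslant1$, and a decomposition into {\it blocks}
$$
\{1,\ldots,n\}=N_0\sqcup N_1\sqcup\ldots\sqcup N_r,
$$
where $N_0$ may be empty. Fix integers $p_1,\ldots,p_n,q_1,\ldots,q_n$ with $\sum q_j-\sum p_i=|\mu|$.

\begin{definition}
A matrix $M\in{\rm Mat}_n(R[[u]])$ is called {\it homogeneous} if it is block diagonal and
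$$
M_{ij}\in u^{q_j-p_i}R((u^m))\ \text{ for } i,j\in N_0,\qquad
M_{ij}\in u^{q_j-p_i}R\ \text{ for } i,j\in N_l,\ l\geqslant1.
$$
\end{definition}

Let $E$ be the affine scheme whose $R$-points are the homogeneous matrices $M$ such that
\begin{equation}\label{E}
\begin{gathered}
\text{every $k\times k$ minor of $M$ is divisible by $u^{\mu[k]}$},\quad k=1,\ldots,n-1,\\
\det M\in u^{|\mu|}R[[u]]^\times.
\end{gathered}
\end{equation}

\begin{theorem}\label{core}
The scheme $E$ is reduced.
\end{theorem}

In Section 3 we deduce Theorems \ref{main} and \ref{grass} from Theorem \ref{core}, which is proved in Section 4. Section 5 contains the proof of Theorem \ref{types}. In Section 6 we give applications to transverse slices, integral models and Harish-Chandra modules.

\section*{3. Proofs of Theorems 2 and 3}

Both proofs use the fact that a retract of a reduced scheme is reduced. The passage between $X$ and $u-X$ in the first proof is due to Lusztig, \cite{Lu}.

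\medskip

\noindent{\it Proof of Theorem \ref{main}.} Let $S\subseteq\g_\gamma$ be the subscheme defined by \eqref{eqs}.

${\rm(ii)}\Rightarrow{\rm(i)}$: The scheme $\ov\cO_\lambda\cap\g_\gamma$ is a closed subscheme of $S$ with the same points. If $S$ is reduced, the two coincide.

${\rm(iii)}\Rightarrow{\rm(ii)}$: Consider the graph with vertices $\{\delta\mid V_\delta\neq0\}$ and arrows $\delta\to\delta+\gamma$. Its components are paths and at most one cycle. Let $m$ be the length of the cycle, and put $m=1$ if there is none.

Choose a homogeneous basis $e_1,\ldots,e_n$ of $V$. Divide it into blocks according to the components, with $N_0$ corresponding to the cycle. Number the vertices of each component consecutively along the arrows. Let $p_i$ be the number of the vertex of $e_i$, and put $q_i:=p_i+1$, $\mu:=\lambda$. Then $X\in\g_\gamma\otimes R$ if and only if $u-X$ is homogeneous. So $X\mapsto u-X$ is a morphism $S\to E$.

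For $M\in E(R)$, let $C:=R[[u]]^n/MR[[u]]^n$. It is killed by $u^n$, so it is a finitely generated $R$-module whose formation commutes with base change. Hence the condition that $e_1,\ldots,e_n$ generate $C$ over $R$ defines an open subscheme $E^\circ\subseteq E$. It contains the image of $S$.

Let $M\in E^\circ(R)$. The module $C$ is the direct sum of its blocks. Each of them is graded, by $\Z/m\Z$ for $N_0$ and by $\Z$ otherwise, with $\deg u^de_i=p_i+d$. Therefore there is $X\in\g_\gamma\otimes R$ such that $ue_j=Xe_j$ in $C$ for all $j$. In other words,
$$
u-X=Mh,\qquad h\in{\rm Mat}_n(R[[u]]).
$$
The monic polynomial $\det(u-X)$ has degree $n$ and is divisible by $u^n$. Hence it equals $u^n$, and $h$ is invertible. Thus the minors of a given size of $u-X$ and of $M$ generate the same ideal, and $X\in S(R)$.

The matrix $X$ is unique. Indeed, if $X'$ is another one, then
$$
(u-X)^{-1}(u-X')=1+(u-X)^{-1}(X-X')
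$$
has entries in $R[[u]]$. The second summand involves only negative powers of $u$, so $X=X'$. We have obtained a retraction $E^\circ\to S$, and $S$ is reduced by Theorem \ref{core}.

${\rm(i)}\Rightarrow{\rm(iii)}$: Suppose that there are two $\gamma$-cycles, and let $m$ be the order of $\gamma$. Choose one basis vector in each degree belonging to either cycle. Over $R=\Bbbk[\eps]/(\eps^2)$, let $X$ permute the first $m$ vectors cyclically with coefficients $1,\ldots,1,\eps$, and the second $m$ vectors with coefficients $1,\ldots,1,-\eps$. Let $X$ kill the other basis vectors. Then $X\in\g_\gamma\otimes R$ and
$$
\det(u-X)=u^{n-2m}(u^m-\eps)(u^m+\eps)=u^n.
$$
By ${\rm(iii)}\Rightarrow{\rm(ii)}$ for the trivial grading, $X$ is an $R$-point of $\ov\cO_{(n)}$. For $\delta$ in the first cycle, the function ${\rm tr}(X^m|V_\delta)$ vanishes at all $\Bbbk$-points of $\ov\cO_{(n)}\cap\g_\gamma$. It takes the value $\eps$ at our point. So this scheme is not reduced. \quad$\square$

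\bigskip

\noindent{\it Proof of Theorem \ref{grass}.} Put $\Lambda:=R[[u]]^n$ and fix $N>\mu_1$. An $R$-point $L$ of $\Gr_{\leqslant\mu}$ satisfies $u^N\Lambda\subseteq uL\subseteq\Lambda$. It is fixed by $D$ if and only if $L/u^N\Lambda$ is a graded submodule of $\Lambda/u^N\Lambda$.

We make two observations. First, the matrix of any basis of $L$ satisfies \eqref{E}. Indeed, these conditions do not depend on the basis, and they hold at all closed points of the reduced variety $\Gr_{\leqslant\mu}$. Second, for any data defining $E$, the map $M\mapsto M\Lambda$ is a morphism
\begin{equation}\label{toGr}
E\to\Gr_{\leqslant\mu}.
\end{equation}
Indeed, $E$ is reduced, and its points over fields are sent to $\Gr_{\leqslant\mu}$.

${\rm(ii)}\Rightarrow{\rm(i)}$: Let ${\rm Spec}\,R$ be an affine neighborhood of a point of $Y:=(\Gr_{\leqslant\mu})^D$, and let $L$ be the tautological lattice. The $R$-module $L/uL$ is graded and projective. After shrinking the neighborhood, it has a homogeneous basis. Lift it to homogeneous vectors of $L$ that are polynomial in $u$. By Nakayama's lemma they form a basis of $L$. Let $M$ be its matrix.

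Divide $\{1,\ldots,n\}$ into blocks according to the classes of the $\delta_i$ modulo $\Z\gamma$. Every column of $M$ is supported in one block. As $M$ is invertible over $R((u))$, we can order the columns so that $M$ is block diagonal. In a block of class $\delta+\Z\gamma$, write $\delta_i=\delta+p_i\gamma$, and write the degree of the $j$-th column as $\delta+q_j\gamma$.

If $\gamma$ has infinite order, take $N_0=\varnothing$ and $m=1$. The condition on $\det M$ gives $\sum q_j-\sum p_i=|\mu|$. If $\gamma$ has order $m$, there is only one block, and we call it $N_0$. The last equality then holds modulo $m$, and we achieve it by changing $q_1$ by a multiple of $m$.

In both cases $M\in E(R)$. The columns of any point of $E$ are homogeneous modulo $u^N$, so \eqref{toGr} factors through $Y$. The composite ${\rm Spec}\,R\to E\to Y$ is the inclusion. Thus ${\rm Spec}\,R$ is a retract of an open subscheme of $E$, and $R$ is reduced.

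${\rm(i)}\Rightarrow{\rm(ii)}$: Suppose that $\gamma$ has finite order $m$ and $\delta_1-\delta_2\notin\Z\gamma$. Over $\Bbbk[\eps]/(\eps^2)$, take
$$
L={\rm diag}(u^m-\eps,\,u^m+\eps,\,1,\ldots,1)\Lambda,\qquad \mu=(2m,0,\ldots,0).
$$
Apply \eqref{toGr} with a single block $N_0$ and period $1$, so that all matrices are homogeneous. It shows that $L$ is a point of $\Gr_{\leqslant\mu}$, and hence of $Y$.

On $Y$, the tautological bundle $\Lambda/L$ splits according to the classes of degrees modulo $\Z\gamma$. Consider the characteristic polynomial of $u$ on the summand of class $\delta_1$. Its nonleading coefficients vanish at all $\Bbbk$-points. At our point it equals $u^m-\eps$. So $Y$ is not reduced. \quad$\square$

\section*{4. Proof of Theorem 5}

We start from a large union of Schubert varieties and impose the equations one at a time, in an order that keeps the scheme reduced. Adjoining one equation at a time is familiar from the principal radical systems of Hochster and Eagon, \cite{HE}. The difficulty is that the intermediate schemes are reducible. It is overcome by Lemma \ref{least}, whose role resembles that of Deodhar's lemma in standard monomial theory, \cite{LS}.

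\medskip

{\it Weights}

\smallskip

The case $n=1$ is clear, so let $n\geqslant2$. Put $t:=u^m$. Let $H$ be the group functor of block diagonal matrices $g={\rm diag}(g_0,\ldots,g_r)$ with
$$
g_0\in\GL_{N_0}(R((t))),\quad \det g_0\in R[[t]]^\times,\qquad g_l\in\GL_{N_l}(R)\ \text{ for } l\geqslant1.
$$
For subsets $I,J\subset\{1,\ldots,n\}$ of size $k$, where $1\leqslant k\leqslant n-1$, let $\Delta_{I,J,d}(g)$ be the coefficient of $t^d$ in the minor of $g$ with rows $I$ and columns $J$. Given $a,b\in\mathbb R^n$, put
$$
\deg\Delta_{I,J,d}:=\textstyle\sum_{i\in I}a_i-\sum_{j\in J}b_j-d.
$$
Let $c=(c_0,\ldots,c_n)$ be a concave real sequence with $c_0=0$ and $c_n=\sum a_i-\sum b_j$. Define $\widetilde Z(c)\subset H$ by the equations
\begin{equation}\label{Z}
\Delta_{I,J,d}=0\quad\text{whenever}\quad \deg\Delta_{I,J,d}>c_{|I|}.
\end{equation}
The substitution $M_{ij}=u^{q_j-p_i}g_{ij}$ identifies $E$ with $\widetilde Z(c)$ for
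$$
a_i=p_i/m,\qquad b_j=q_j/m,\qquad c_k=-\mu[k]/m.
$$
Indeed, $\Delta_{I,J,d}(g)$ is the coefficient of $u^{-m\deg\Delta_{I,J,d}}$ in the corresponding minor of $M$. The condition on $\det M$ says that $\det g\in R[[t]]^\times$. As the blocks $g_l$ with $l\geqslant1$ are constant, this is equivalent to $g\in H(R)$.

The set of all degrees is a finite union of translates of $\Z$. So, for small $\eta>0$, replacing $c_k$ with $c_k+\eta k(n-k)$ does not change the system \eqref{Z}. After this replacement $c$ is strictly concave, and no $\deg\Delta_{I,J,d}$ equals $c_{|I|}$. We can then move $a$ and $b$ slightly, adjusting $c_n$, without changing \eqref{Z} or losing concavity. Thus we assume from now on that
$$
1,a_1,\ldots,a_n,b_1,\ldots,b_n\ \text{ are linearly independent over }\mathbb Q.
$$

\medskip

{\it Schubert varieties}

\smallskip

Let $B_a\subset H$ consist of the matrices in which the coefficient of $t^d$ in the entry $(i,j)$ is zero whenever $a_i-a_j-d>0$. Define $B_b$ in the same way. Each of these groups is the product of an Iwahori subgroup in the block $N_0$ and Borel subgroups in the other blocks. Let $\chi_I(h)$ be the product of the constant terms of the $h_{ii}$, $i\in I$. It is a character of either group.

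For $h\in B_a$ and $h'\in B_b$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\Delta_{I,J,d}(hgh')=\chi_I(h)\chi_J(h')\Delta_{I,J,d}(g)+\ldots,
\end{equation}
where the dots stand for a linear combination of the $\Delta_{I',J',d'}(g)$ with $|I'|=|I|$ and of strictly greater degree.

Therefore $\widetilde Z(c)$ is the preimage of a closed subscheme $Z(c)$ of $\Fl:=H/B_b$. Here $\Fl$ is the product of the affine flag variety of ${\rm SL}_{N_0}$ and ordinary flag varieties. The equations \eqref{Z} with $|I|=1$ bound the poles of $g$, and hence of $g^{-1}$, so $Z(c)$ is of finite type. As $B_b$ is pro-smooth, it suffices to prove that $Z(c)$ is reduced.

Let $W$ be the set of monomial matrices in $H$ whose nonzero entries are powers of $t$. It represents the $B_a$-orbits in $\Fl$. Their closures $X_w$, $w\in W$, are the Schubert varieties, and we write $v\leqslant w$ if $X_v\subseteq X_w$. A {\it Schubert union} is a finite union of Schubert varieties with the reduced structure. We use three known facts.

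\smallskip

(F1) Every closed subscheme of finite type in $\Fl$ is a subscheme of a Schubert union.

(F2) Schubert varieties are normal.

(F3) The intersection of two Schubert unions is reduced.

\smallskip

Fact (F1) is the reducedness of the affine flag variety of the special linear group, \cite{BL}, \cite{F}, \cite[Theorem 0.2]{PR}. For (F2), see \cite{F}, \cite[Theorem 0.3]{PR}. Fact (F3) is the standard consequence of the Frobenius splitting of a Schubert variety compatible with all its Schubert subvarieties, \cite{Ma}, \cite{F}, cf.\;\cite[Section 3]{PRS}. For products and the passage to characteristic zero, see \cite[Chapter 1]{BK}.

We shall need an explicit description of the order. It is the product of the orders for the separate blocks, so consider one block. Call the real numbers $b_j-d$ its {\it sources} and the numbers $a_i-d$ its {\it sinks}. Here $i$ and $j$ belong to the block, $d\in\Z$ for the block $N_0$, and $d=0$ for the others.

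An element $w$ is a bijection from sources to sinks: an entry $t^d$ in position $(i,j)$ sends $b_j$ to $a_i-d$. For $N_0$, we extend this rule by $w(s+1)=w(s)+1$. A pair $(s,w(s))$ is a {\it strand}, and $w(s)-s$ is its {\it displacement}. For $N_0$, sums over strands and integrals over $\mathbb R$ are always taken over one period. The bijections that occur are precisely those, periodic in the case of $N_0$, whose total displacement is $\sum a_i-\sum b_j$, summed over the block.

For $x$ not a source and $y$ not a sink, put
$$
R_w(x,y):=\#\{s<x\mid w(s)>y\},\qquad L_w(x,y):=\#\{s>x\mid w(s)<y\}.
$$
The difference $R_w-L_w$ does not depend on $w$. Indeed, its jumps do not, and the integral of its restriction to $x=y$ is the total displacement. Numbering the sources and sinks in increasing order turns our order into the Bruhat order of a finite or affine symmetric group. So \cite[Theorems 2.1.5 and 8.3.7]{BB} and the definition of that order give the following.

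\smallskip

(F4) We have $v\leqslant w$ if and only if $R_v\leqslant R_w$ everywhere. If $X_v$ is a divisor in $X_w$, then $v$ is obtained from $w$ by exchanging the sinks of two strands with $s<s'$ and $w(s)>w(s')$. For $N_0$, the exchange is repeated periodically.

\medskip

{\it Systems of intervals}

\smallskip

Consider a multiset of finite intervals of $\Z$ such that each integer lies in finitely many of them. For $p\leqslant q$, let $r(p,q)$ be the number of intervals containing $[p,q]$. We call $r$ a {\it rank function}, and $p\mapsto r(p,p)$ its {\it profile}.

An integer-valued function $r$ is a rank function if and only if it eventually vanishes as $p\to-\infty$ with $q$ fixed and as $q\to+\infty$ with $p$ fixed, and
\begin{equation}\label{mult}
r(p,q)-r(p-1,q)-r(p,q+1)+r(p-1,q+1)\geqslant0\quad\text{for all } p\leqslant q.
\end{equation}
The left-hand side is then the multiplicity of $[p,q]$.

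We call a rank function with profile $f$ {\it saturated} if $r(p,p+1)=\min\{f(p),f(p+1)\}$ for all $p$. Equivalently, it never happens that one interval ends at $p$ and another starts at $p+1$. In this case the multisets of left and right endpoints are determined by $f$.

\begin{lemma}\label{intervals}
Let $r$ be a rank function. Let $\mathcal R$ be the set of saturated rank functions $\rho\geqslant r$ with a given profile $f$. If $\mathcal R$ is nonempty, it has a least element.
\end{lemma}

\noindent{\it Proof.} By adding one-point intervals, we may assume that $r$ has profile $f$. This does not change $\mathcal R$. Fix $\pi\in\Z$. For $p\leqslant\pi<q$, put
$$
\alpha(p):=r(p,\pi),\qquad \beta(q):=r(\pi+1,q),\qquad F:=\max\{f(\pi),f(\pi+1)\},
$$
$$
r'(p,q):=\max\{r(p,q),\ \alpha(p)+\beta(q)-F\}.
$$
For all other pairs put $r':=r$.

We claim that $r'\leqslant\rho$ for every $\rho\in\mathcal R$. By symmetry, assume that $f(\pi)\leqslant f(\pi+1)$. Every interval of $\rho$ containing $\pi$ then contains $\pi+1$. So among the $F$ intervals of $\rho$ containing $\pi+1$, at least $\alpha(p)$ contain $[p,\pi]$, and at least $\beta(q)$ contain $[\pi+1,q]$. Hence at least $\alpha(p)+\beta(q)-F$ of them contain $[p,q]$, as claimed.

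Next we show that $r'$ is a rank function. The vanishing condition follows from $0\leqslant r'\leqslant\rho$. To check \eqref{mult}, put
$$
G(p,q):=r(p,q)-\alpha(p)-\beta(q)+F,\qquad p\leqslant\pi<q.
$$
On this region, $r'=\alpha+\beta-F+G^+$, where $x^+:=\max\{x,0\}$. We have
\begin{equation}\label{mono}
G(p-1,q)\geqslant G(p,q),\qquad G(p,q+1)\geqslant G(p,q).
\end{equation}
Indeed, the first difference counts the intervals of $r$ that start at $p$ and end in $[\pi,q-1]$. The second counts those that end at $q$ and start in $[p+1,\pi+1]$.

The left-hand side of \eqref{mult} is affected by the passage to $r'$ in three cases only. If $p\leqslant q=\pi$, it becomes $G^+(p-1,\pi+1)-G^+(p,\pi+1)$. If $\pi+1=p\leqslant q$, it becomes $G^+(\pi,q+1)-G^+(\pi,q)$. Both are nonnegative by \eqref{mono}.

If $p\leqslant\pi<q$, it becomes $x_1^+-x_2^+-x_3^++x_4^+$, where $x_1,\ldots,x_4$ are the values of $G$ at the four points in \eqref{mult}, in that order. By \eqref{mono}, $x_2,x_3\geqslant x_1$. By \eqref{mult} for $r$, $x_4\geqslant x_3+(x_2-x_1)$. Since $x\mapsto x^+$ is convex and nondecreasing, we get $x_4^+-x_3^+\geqslant x_2^+-x_1^+$, as required.

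Finally, $r'$ has profile $f$, and $r'(\pi,\pi+1)=\min\{f(\pi),f(\pi+1)\}$. Apply this operation successively for $\pi=0,1,-1,2,-2,\ldots$ We obtain a nondecreasing sequence of rank functions bounded above by every element of $\mathcal R$. It stabilizes at each point, and its limit is the least element of $\mathcal R$. \quad$\square$

\medskip

Return to a single block. Fix a real number $\kappa$ that is not the difference of a sink and a source. Call a strand {\it fast} if its displacement exceeds $\kappa$, and {\it slow} otherwise. Put
$$
f_w(x):=R_w(x,x+\kappa).
$$
This is a variant of the path attached to a permutation by its excedances, \cite{FZ}. The jumps of $f_w$ record the sources and the sinks of the fast strands. Its integral is the sum of $w(s)-s-\kappa$ over these strands. Thus
\begin{equation}\label{data}
\begin{gathered}
\text{to give $f_w$ is to give the set of sources, the set of sinks}\\
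\text{and the total displacement of the fast strands of $w$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{least}
If $v\leqslant w$, the set $\{w'\mid w'\geqslant v,\ f_{w'}=f_w\}$ has a least element.
\end{lemma}

\noindent{\it Proof.} By translating the sinks, we may assume that $\kappa=0$. The sources and sinks cut $\mathbb R$ into gaps. Number these by consecutive integers. Each strand spans an interval of gaps. Let $r_w$ and $l_w$ be the rank functions of the fast and of the slow strands of $w$. Both are saturated, because every source or sink is an endpoint of exactly one strand.

If $x$ and $y$ lie in the gaps $p\leqslant q$, then $r_w(p,q)=R_w(x,y)$ and $l_w(p,q)=L_w(y,x)$. Since $R_w-L_w$ is independent of $w$, the function $f_w$ determines both profiles. For the same reason, (F4) shows that $v\leqslant w$ if and only if $r_v\leqslant r_w$ and $l_v\leqslant l_w$.

By Lemma \ref{intervals}, there are least saturated rank functions $r_0\geqslant r_v$ and $l_0\geqslant l_v$ with the profiles of $r_w$ and $l_w$. For the block $N_0$ they are periodic, by uniqueness. Their intervals have the same left and right endpoints as those of $r_w$ and $l_w$. So they are the fast and the slow strands of a bijection $w_0$ from sources to sinks.

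The total displacement of $w_0$ is the integral of the difference of the two profiles, and so it equals that of $w$. Therefore $w_0$ is an element of our ordered set, and it is the required least element. \quad$\square$

\medskip

{\it Imposing one equation}

\smallskip

\begin{lemma}\label{cut}
Let $c'$ be a strictly concave sequence with $c'_0=0$ and $c'_n=c_n$. Let $Y\subseteq Z(c')$ be a Schubert union. Let $\sigma=\Delta_{I,J,d}$ have degree $c'_k$, where $k=|I|$. Then the equation $\sigma=0$ defines a Schubert union in $Y$. In particular, the subscheme it defines is reduced.
\end{lemma}

\noindent{\it Proof.} By \eqref{CB}, $\sigma$ is a $B_a$-semi-invariant section of a line bundle on $Y$. Put
$$
\Sigma:=\{w\in W\mid X_w\subseteq Y,\ \sigma(w)\neq0\}.
$$
If $w\in\Sigma$, then $\sigma$ has no zeros on the open orbit of $X_w$. On all other Schubert varieties in $Y$ it vanishes identically. Let $Y'$ and $Y''$ be the unions of the Schubert varieties of these two kinds. Then $Y=Y'\cup Y''$, and we must show that $\sigma$ generates the ideal of $Y''$ in $Y$.

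\smallskip

{\it Step 1. For any $v$, the set $\{w\in\Sigma\mid w\geqslant v\}$ is empty or has a least element.}

Let $w\in\Sigma$, and let $\tau_j$ be the displacement of the strand given by its $j$-th column. Since $w$ satisfies the equations of $Z(c')$, the sum of any $l$ of the numbers $\tau_j$ is at most $c'_l$. This is also true for $l=0$ and $l=n$. Since $\sigma(w)\neq0$, the matrix $w$ sends the columns $J$ to the rows $I$, and $\sum_{j\in J}\tau_j=c'_k$. Removing an index from $J$, or adding one, we get
$$
\tau_j\geqslant c'_k-c'_{k-1}\ \text{ for } j\in J,\qquad
\tau_j\leqslant c'_{k+1}-c'_k\ \text{ for } j\notin J.
$$
By strict concavity, we can choose $\kappa$ strictly between these bounds and different from all differences of a sink and a source. The fast strands of $w$ are then exactly those going from the columns $J$ to the rows $I$.

In each block $N_l$ with $l\geqslant1$, the total displacement of the fast strands is determined by $I$ and $J$. Their total displacement over all blocks is $c'_k$, so it is determined in $N_0$ too. This is where we use that there is at most one periodic block. By \eqref{data}, in every block the function $f_w$ is the same for all $w\in\Sigma$. Conversely, by \eqref{data}, $\sigma$ is nonzero at every element of $W$ with these functions.

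Now apply Lemma \ref{least} in each block. The resulting element lies below an element of $\Sigma$, so its Schubert variety is contained in $Y$. This proves Step 1.

\smallskip

{\it Step 2. For $w\in\Sigma$, the divisor of $\sigma$ on $X_w$ has no multiple components.}

A component of this divisor is a Schubert variety $X_v$ of codimension one. By (F2) and homogeneity, $X_w$ is smooth at $v$. Let $s<s'$ be as in (F4). Let $g(z)$ be obtained from the matrix $v$ by adding $z$ times the entry of $w$ that sends $s$ to $w(s)$. With respect to the sources $s<s'$ and the sinks $w(s')<w(s)$, the relevant part of $g(z)$ is
$$
\begin{pmatrix}1&0\\ z&1\end{pmatrix}=
\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-z^{-1}\\ z&0\end{pmatrix}
\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}.
$$
Thus $g(z)\in B_awB_b$ for $z\neq0$, and $g(0)=v$.

Since $z$ occurs in one entry only, $\sigma(g(z))$ is a polynomial of degree at most one. It vanishes exactly at $z=0$, so this zero is simple. Hence a local equation of the divisor has nonzero differential at $v$. This proves Step 2.

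\smallskip

{\it Step 3. Division by $\sigma$.}

Let $U\subseteq Y$ be an affine open set on which the line bundle is trivial, and regard $\sigma$ as a function. Let $\varphi\in\Bbbk[U]$ vanish on $Y''\cap U$. By Step 2 and (F2), for each $w\in\Sigma$ there is a unique regular function $\psi_w$ on $X_w\cap U$ with $\varphi=\sigma\psi_w$. By uniqueness, $\psi_w$ restricts to $\psi_{w_0}$ if $w_0\leqslant w$ and $w_0\in\Sigma$.

Let $w,w'\in\Sigma$, and let $X_v$ be a component of $X_w\cap X_{w'}$. By Step 1, there is $w_0\in\Sigma$ with $v\leqslant w_0\leqslant w$ and $w_0\leqslant w'$. So $\psi_w$ and $\psi_{w'}$ agree on $X_v\cap U$, even if $\sigma$ vanishes there.

By (F3), regular functions on two Schubert unions in $U$ that agree at all common points glue to a regular function on their union. Adding one Schubert variety at a time, we glue the $\psi_w$ to a function on $Y'\cap U$. Extend it to $\psi\in\Bbbk[U]$. Then $\varphi-\sigma\psi$ vanishes on both $Y'\cap U$ and $Y''\cap U$. As $Y$ is reduced, $\varphi=\sigma\psi$. \quad$\square$

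\medskip

{\it End of the proof}

\smallskip

By (F1), $Z(c)$ is a subscheme of a Schubert union $Y_0$. On the preimage of $Y_0$ in $H$, the poles of the matrices are bounded. So only finitely many of the functions in \eqref{Z} are nonzero there. Define the {\it excess} of such a function by
$$
\frac{\deg\Delta_{I,J,d}-c_k}{k(n-k)}>0,\qquad k=|I|,
$$
and list these functions as $\sigma_1,\ldots,\sigma_N$ in order of nonincreasing excess.

Suppose that the equations $\sigma_1=\ldots=\sigma_{i-1}=0$ define a Schubert union $Y_{i-1}$ in $Y_0$. Let $\eta$ be the excess of $\sigma_i$, and put $c'_k:=c_k+\eta k(n-k)$. This sequence is strictly concave. All functions of excess greater than $\eta$ vanish on $Y_{i-1}$, that is, $Y_{i-1}\subseteq Z(c')$. By Lemma \ref{cut}, the equation $\sigma_i=0$ defines a Schubert union $Y_i$ in $Y_{i-1}$.

By induction, $Y_N=Y_0\cap Z(c)=Z(c)$ is reduced. Theorem \ref{core} is proved. \quad$\square$

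\section*{5. Classification for simple \boldmath$\g$}

{\it Proof of Theorem \ref{types}.}

${\rm(iii)}\Rightarrow{\rm(i)}$: An inner automorphism of $\mathfrak{sl}(V)$ of order $m$ is conjugation by an operator whose $m$-th power is $1$. So the grading comes from a $\Z/m\Z$-grading of $V$. As $\ov\cO\subset\mathfrak{sl}(V)$, the Corollary applies.

${\rm(i)}\Rightarrow{\rm(ii)}$: Every $\Z$-grading of $\g$ is inner, and reducing it modulo a large integer does not change $\g_1$.

${\rm(ii)}\Rightarrow{\rm(iii)}$: Let $\Pi_1$ be a set of simple roots. Give its elements degree $1$ and the other simple roots degree $2$. Then $\g_1$ is spanned by the root vectors $e_\alpha$, $\alpha\in\Pi_1$. Notice also that a nonzero nilpotent orbit is conical and spans $\g$. So its ideal is homogeneous and contains no nonzero linear forms.

\medskip

{\it $\bullet$ Types $\sf B$, $\sf C$, $\sf F$, $\sf G$}

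\smallskip

Let $\Pi_1$ consist of one short root, and let $\cO$ be the orbit of long root vectors. Then $\ov\cO=\cO\cup\{0\}$ meets the line $\g_1$ only at $0$. The intersection has a one-dimensional tangent space, so it is not reduced.

\medskip

{\it $\bullet$ Types $\sf D$, $\sf E$}

\smallskip

Let $\beta$ be the branch node and let $\alpha_1,\alpha_2,\alpha_3$ be its neighbors. They define a subalgebra $\h\simeq\mathfrak{so}_8$. Take $\Pi_1=\{\alpha_1,\beta\}$, and let $\cO$ be the orbit of $e=e_{\alpha_1}+e_{\alpha_2}+e_{\alpha_3}$.

The element $\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee$ is the semisimple member of an $\mathfrak{sl}_2$-triple containing $e$. Its values on the roots are at most $3$. So $({\rm ad}\,z)^4=0$ for all $z\in\ov\cO$. If $xy\neq0$, the element $z=xe_{\alpha_1}+ye_\beta$ is principal nilpotent in a copy of $\mathfrak{sl}_3$, and $({\rm ad}\,z)^4\neq0$. Therefore the function $xy$ vanishes at all points of $\ov\cO\cap\g_1$. If this scheme were reduced, $xy$ would be the restriction of a quadratic form vanishing on $\cO$.

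Let $P\subseteq{\rm S}^2\g$ be the submodule spanned by the squares of elements of $\ov\cO$. Such a form annihilates $P$. So it is enough to prove that $e_{\alpha_1}e_\beta\in P$.

The action of the maximal torus shows that $\ov\cO$ contains the linear span of the $e_{\alpha_i}$. Hence $P$ contains all products $e_{\alpha_i}e_{\alpha_j}$. The $\h$-module ${\rm S}^2\h$ is the sum of the trivial module, the Cartan square of $\h$, and three pairwise nonisomorphic $35$-dimensional modules permuted by triality. The Cartan square is generated by $e_{\alpha_1}^2$, so it lies in $P$.

Any two of the $\alpha_i$ can be written in standard coordinates as $\eps_3\pm\eps_4$. Their sum $2\eps_3$ is an extreme weight of one of the $35$-dimensional modules, and the three pairs give the three modules. The weight space of ${\rm S}^2\h$ of weight $2\eps_3$ is spanned by the products $e_{\eps_3+\eps_i}e_{\eps_3-\eps_i}$, $i\neq3$. Up to scalars, they are conjugate under the normalizer of the maximal torus, so all of them lie in $P$.

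Thus $P$ contains all nontrivial summands of ${\rm S}^2\h$. In particular, it contains $e_{\alpha_1}e_\beta$, which has nonzero weight. \quad$\square$

\medskip

\noindent{\it Remark.} Theorems \ref{main} and \ref{types} say when {\it all} the intersections are reduced. In the remaining cases, and for outer gradings, we do not determine which individual orbits give reduced intersections.

\section*{6. Geometric properties}

In this section $\g=\gl(V)$, and condition (iii) of Theorem \ref{main} holds. Put $G_0:=\prod_\delta\GL(V_\delta)$.

\medskip

{\it Transverse slices}

\smallskip

Let $e\in\g_\gamma$ and let $C\subseteq\g$ be a graded subspace. Assume that $\mathcal S=e+C$ is transversal to the nilpotent orbits, that is, $\g=[\g,x]+C$ for all nilpotent $x\in\mathcal S$. Then {\it the scheme $\mathcal S\cap\ov\cO_\lambda\cap\g_\gamma$ is reduced for every $\lambda$}.

Indeed, for nilpotent $x\in\mathcal S\cap\g_\gamma$ we have $\g_\gamma=[\g_0,x]+(C\cap\g_\gamma)$. So the action map $G_0\times(\mathcal S\cap\g_\gamma)\to\g_\gamma$ is smooth along the preimage of $\ov\cO_\lambda\cap\g_\gamma$. This preimage is $G_0\times(\mathcal S\cap\ov\cO_\lambda\cap\g_\gamma)$, and it is reduced by Theorem \ref{main}.

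Over $\C$, this applies to the Slodowy slices of homogeneous $\mathfrak{sl}_2$-triples and to the Mirkovi\'c--Vybornov slices. In the notation of \cite{H2}, all the fixed point schemes $T^\theta_{\lambda,\mu}$ are reduced, with no restriction on the dimension of the slice.

\medskip

{\it Integral models}

\smallskip

Let $A$ be the quotient of $\Z[\g_\gamma]$ by the equations \eqref{eqs}. It is a graded ring, and {\it it is free as an abelian group}. Consequently, the Hilbert series and the graded $G_0$-character of $\Bbbk[\ov\cO_\lambda\cap\g_\gamma]$ do not depend on the characteristic.

To see this, fix a prime $\ell$ and let $A'\subseteq A$ be the ideal of $\ell$-power torsion. Every $\ov{\mathbb F}_\ell$-point of ${\rm Spec}\,A$ has a homogeneous Jordan basis. So it lifts to a point over the Witt vectors, and the elements of $A'$ vanish at it. As $A\otimes\ov{\mathbb F}_\ell$ is reduced, we get $A'\subseteq\ell A$, and hence $A'=\ell A'$. The graded components of $A'$ are finite $\ell$-groups, so $A'=0$.

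\medskip

{\it Harish-Chandra modules}

\smallskip

Let $\Bbbk=\C$, $\g=\gl_{p+q}$ and $K=\GL_p\times\GL_q$. Identify $\g$ with $\g^*$ by the trace form. Let $Y_\lambda\subset\p$ be the reduced variety of nilpotent elements of Jordan type at most $\lambda$.

Let $\mathcal M$ be a $(\g,K)$-module generated by a finite dimensional $K$-submodule $\mathcal M_0$. Suppose that $\mathcal M$ is annihilated by a two-sided ideal of $U(\g)$ whose associated graded ideal is the ideal of $\ov\cO_\lambda$. For the filtration generated by $\mathcal M_0$, both this ideal and $\mathfrak k$ annihilate ${\rm gr}\,\mathcal M$. By the Corollary, they generate the ideal of $Y_\lambda$. So there is a $K$-equivariant surjection
$$
\C[Y_\lambda]\otimes\mathcal M_0\to{\rm gr}\,\mathcal M.
$$
Thus the $K$-multiplicities of $\mathcal M$ are bounded by those of $\C[Y_\lambda]\otimes\mathcal M_0$. If $\dim\mathcal M_0=1$ and the associated variety of $\mathcal M$ is all of $Y_\lambda$, the kernel is a nilpotent ideal of $\C[Y_\lambda]$. In this case the surjection is an isomorphism.

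\end{document}
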